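\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\hg}{\hat{\mathfrak g}}
\newcommand{\hh}{\hat{\mathfrak h}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cc}{\mathsf c}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\pa}{\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\huge Distances and open string energies for}\\[.2cm]
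{\huge D-branes in gauged WZW models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{8mm}
\centerline{\bf Abstract}
\vskip.4cm
\noindent
Gluing conditions place the maximally symmetric D-branes of a gauged WZW model
on products of conjugacy classes. We prove that this classical geometry governs
the exact open string spectrum. For compact $G/H$ at level $k$, the lightest
string between two such branes has energy $kd^2/2$, where $d$ is their distance,
up to an error bounded uniformly in the level and in the branes. We also obtain a
finite formula for $d$, and an exact reduction of the extremal affine branching
multiplicities to finite-dimensional ones.

\section{Introduction}

On a group manifold, the gluing condition $J=-\bar J$ confines the ends of an open
string to conjugacy classes \cite{AS}. In the gauged WZW model $G/H$, their role is
played by products of a conjugacy class of $G$ and one of $H$ \cite{MMS,Gaw,ES}.
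Kubota, Rasmussen, Walton and Zhou derived these products from a pair of gluing
conditions, $J=-\bar J$ and $K=-\bar K$, and built the classical open string action
from them \cite{KRWZ}. Their link to the quantum theory is that the quantized classes
carry the same labels as the Cardy states.

Further evidence for this geometry has come from the closed string channel. The
one-point functions of the Cardy states localize on the products of conjugacy classes
at large level \cite{FS,FW}. Twisted and asymmetric versions of the branes have also been
constructed \cite{Ish,QS}.

A metric test is provided by open strings, whose energy should be set by the distance
between their end points. For $SU(2)/U(1)$, the lightest string between two D0-branes was
matched with a geodesic in \cite{MMS}. The obstacle in a general coset is that
a conformal weight has the form $\Delta_\La-\Delta_\la+n$, where $n$ is the grade at which one affine
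module first occurs in another. For distant branes $n$ can be of order $k$, so it contributes at
leading order. It is usually found case by case, from branching functions
or from consistency arguments (see \cite{DJ,FR}, for instance).

The closest general results on $n$ concern two families. When $H$ is a maximal torus,
one needs the convex hull of the weights of an affine module \cite{KP}. For
$G\times G/G$, Ressayre \cite{Res} proved that the inequalities of Brown and Kumar \cite{BrK}
describe the affine tensor cone. He also obtained saturation factors and a reduction rule for the
multiplicities on the boundary of the cone. One may then ask whether the distance between the
classical branes determines the quantum energy for arbitrary $H\subset G$, and how accurately.

Here we show that it does, with a bounded error. Whenever there is an open string state
between two branes at distance $d$, the lowest energy obeys
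\begin{equation}
 \frac k2\,d^2-\frac18|R_+(H)|\ \le\ \Delta_{\min}\ \le\ \frac k2\,d^2+C .
\label{main}
\end{equation}
Here $R_+(H)$ is the set of positive roots of $H$, and $C$ depends on neither the level nor the branes.
The estimate holds at every level. It includes branes built from degenerate conjugacy classes, and it
does not exclude the maverick cosets that were set aside in \cite{KRWZ}. The error cannot in general
be improved to $o(1)$.

Two exact results are found on the way. The squared distance from the identity to a brane is the
largest of finitely many quadratic functions of its labels. Each of these functions gives a lower bound on $n$,
and the branching multiplicity at the bound is a branching multiplicity of finite-dimensional Lie algebras.
This extends the cone and the reduction rule of \cite{Res} from diagonal embeddings to
arbitrary ones, at fixed ratios of levels.

Inequalities of this kind go back to \cite{BSj} in finite dimensions. The use of a birational map to lift
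invariants follows \cite{Res}, and transversality was deduced from a Hessian, in finite dimensions, in \cite{VW}.
In our argument both properties come from the shortest classical string, and no Schubert calculus is needed.

The note is arranged in the following way. In Section 2 we pass from the gluing conditions to a
distance between branes and state the result precisely. The shortest strings are studied in Section 3, and
they are converted into branching rules in Section 4. Section 5 completes the proof of (\ref{main}) and gives
two examples. Section 6 is the conclusion.

\section{Gluing conditions and the distance between D-branes}

Let $G$ be compact, connected and simply connected. Let $H$ be a closed connected subgroup whose Lie
algebra contains no nonzero ideal of that of $G$. We use Hermitian generators, so that
$G=\exp(i\fg)$ and $H=\exp(i\fh)$. On each simple factor of $\fg$, the invariant form $(\,,)$ is a fixed
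positive integer multiple of the basic one, and the level of that factor is the same multiple of $k$.
Write $\fg=\fh\oplus\fp$ for the orthogonal decomposition, and choose Cartan subalgebras $\ft_H\subset\ft$.
Weights are identified with vectors by means of $(\,,)$. A vector is rational if it lies in the rational
span of the coroots of $G$. The affine Weyl group of $G$ is $\hat W$.

Labels at level $k$ are pairs $(\La,\la)$ of integrable highest weights. Here $\la$ is a weight of
the finite cover of $H$ that is the product of a simply connected group and the connected center. We put
\begin{equation}
 \xi=\La/k,\qquad \eta=\la/k .
\end{equation}
Thus $\xi$ and the semisimple part of $\eta$ lie in the closed fundamental alcoves.
Let $C^G_\xi$ and $C^H_\eta$ be the conjugacy classes of $e^{2\pi i\xi}$ in $G$ and of $e^{2\pi i\eta}$ in $H$.
The gluing conditions of \cite{KRWZ} place the fields $\tilde g=U^{-1}g\tilde U$ and $h=U^{-1}\tilde U$ on these classes.
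Hence $g=U\tilde gh^{-1}U^{-1}$ lies on
\begin{equation}
 \cD(\xi,\eta)=C^G_\xi\,(C^H_\eta)^{-1}.
\end{equation}

Shifting $\eta$ by a central $\zeta\in\fh$ with $e^{2\pi i\zeta}=1$ changes neither the brane nor, by spectral flow,
the spectrum. We therefore take the central part of $\eta$, for a brane, in a closed fundamental parallelepiped
$\Omega\ni0$ of these shifts. Strings then have central parts in $\Omega-\Omega$. We denote by $P$ the compact rational
polytope of pairs $(\xi,\eta)$ given by the two alcoves and $\Omega-\Omega$.

Call a path $g(\sigma)$, $0\le\sigma\le2\pi$, horizontal if $g^{-1}\pa_\sigma g\in i\fp$, and give it the length
$\frac1{2\pi}\int|g^{-1}\pa_\sigma g|\,d\sigma$. Let $d$ be the resulting left-invariant sub-Riemannian distance on $G$.
The subspace generated by $\fp$ and its first commutators is an ideal, whose orthogonal complement lies in $\fh$ and so vanishes.
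By Chow's theorem and compactness, $d$ is then finite, continuous and attained by a path \cite{Mon}.
On $\Ad H$-invariant functions its cometric is that of $G$ minus that of $H$. This is the inverse of the sigma-model metric
on $G/\Ad H$ \cite{FG}, which is why $d$ is the appropriate distance between branes.

It also arises directly from the gluing conditions. Consider a strip with branes $\cD_a=\cD(\xi_a,\eta_a)$, $a=1,2$, at
$\sigma=0,\pi$. With $x^\pm=x^0\pm\sigma$, the classical solutions are (cf.\ \cite{Gaw})
\begin{equation}
 \tilde g=u(x^-)^{-1}c_1\,u(x^+),\qquad u(x+2\pi)=c_1^{-1}c_2\,u(x),\qquad c_a\in C^G_{\xi_a},
\end{equation}
and similarly for $h$ in terms of an $H$-valued $u_H$. The current $A=-iu^{-1}\pa u$ is periodic. The constraint between
$J$ and $K$ says that $-iu_H^{-1}\pa u_H=A_\fh$, and the energy is $\frac k2\|A_\fp\|^2$, with
$\|A\|^2=\frac1{2\pi}\int_0^{2\pi}|A|^2d\sigma$.

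For $A\in L^2(S^1,\fg)$, let $\Hol A=u(2\pi)$, where $u^{-1}\pa u=iA$ and $u(0)=e$. Then
\begin{equation}
 E(\xi,\eta):=\min\Big\{\tfrac12\|A_\fp\|^2\ \Big|\ \Hol A\in C^G_\xi,\ \Hol A_\fh\in C^H_\eta\Big\}
 =\tfrac12\,d\big(e,\cD(\xi,\eta)\big)^2 .
\label{E}
\end{equation}
Indeed, $g=uu_H^{-1}$ satisfies $g^{-1}\pa g=i\Ad(u_H)A_\fp$ and ends on $\cD(\xi,\eta)$. Conversely, take a horizontal path $g$ of
constant speed from $e$ to $cc'^{-1}$, with $c\in C^G_\xi$ and $c'\in C^H_\eta$. Choose any smooth path $u_H$ from $e$ to $c'$ in $H$, and put $u=gu_H$.
In particular, the minimum exists and $E$ is continuous. Since
$\cD_1^{-1}\cD_2=[(C^G_{\xi_1})^{-1}C^G_{\xi_2}]\,[(C^H_{\eta_1})^{-1}C^H_{\eta_2}]^{-1}$, we also have
\begin{equation}
 \tfrac12\,d(\cD_1,\cD_2)^2=\min\Big\{E(\xi,\eta)\ \Big|\ C^G_\xi\subset(C^G_{\xi_1})^{-1}C^G_{\xi_2},\
 C^H_\eta\subset(C^H_{\eta_1})^{-1}C^H_{\eta_2}\Big\}.
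\label{d12}
\end{equation}

In the quantum theory, the integrable modules decompose as $L(\La)=\bigoplus_\la B_{\La\la}\otimes L_H(\la)$.
Let $m(k,\La,\la,n)$ be the number of copies of $L_H(\la)$ whose highest weight vector has grade $n$ in $L(\La)$.
The corresponding states of $B_{\La\la}$ have energy $L_0^G-L_0^H=n+\Delta_\La-\Delta_\la$.
The space of open string states is \cite{Gaw,FS}
\begin{equation}
 \cH_{12}=\bigoplus_{\La,\la}\cN_{\La_1\La}^{\La_2}\,\cN_{\la_1\la}^{\la_2}\,B_{\La\la},
\label{H12}
\end{equation}
where $\cN$ denotes fusion coefficients, including charge conservation for the center of $\fh$.
We take (\ref{H12}) as the definition. Thus a brane that splits, as at a fixed point of the field identification, is kept whole.

Our main result can now be stated.

\medskip\noindent
{\it There is a constant $C$, depending only on $G$, $H$ and $(\,,)$, with the following property. For every $k\ge1$ and
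all labels with $\cH_{12}\ne0$, the lowest energy $\Delta_{\min}$ in $\cH_{12}$ satisfies {\rm(\ref{main})} with $d=d(\cD_1,\cD_2)$.
Moreover, for fixed rational $(\xi_a,\eta_a)$ and all sufficiently divisible $k$, one has $\cH_{12}\neq0$, and $C$ may be replaced by $|R_+(G)|/8$.}

\section{Shortest open strings in the gauged WZW model}

We first analyze the minimum (\ref{E}) at generic points. The kernels of the $\ft_H$-weights of $\fg_{\mathbb C}$, including the zero weight, have
finitely many intersections. Choose a nonzero rational vector $Y$ in each nonzero one. Call $(\xi,\eta)$ generic if it is rational,
lies in the interior of $P$, and satisfies $(w\xi,Y)\ne(\eta,Y)$ for all these $Y$ and all $w\in\hat W$.
Only finitely many of the excluded hyperplanes meet $P$, so generic points are dense.

Let $A$ be a minimizer at a generic point. By an $H$-valued gauge transformation,
$A\mapsto\gamma A\gamma^{-1}+i\,\pa\gamma\,\gamma^{-1}$, we arrange that $A_\fh=\eta$. Then
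\begin{equation}
 Y\in\ft_H,\quad [Y,A]=0\qquad\Longrightarrow\qquad Y=0 .
\label{free}
\end{equation}
Otherwise one of the chosen vectors $Y$ commutes with $A$, and $u$ stays in the centralizer of $Y$.
In the universal cover of that centralizer, $u(2\pi)$ is conjugate to $e^{2\pi i\xi'}$ for some $\xi'\in\ft$.
Since $(\cdot\,,Y)$ is a character of its Lie algebra, $(\xi',Y)=\frac1{2\pi}\int(A,Y)=(\eta,Y)$.
But $\xi'\in\hat W\xi$, contradicting genericity.

Now let $X$ and $X'$ be loops of Sobolev class $H^1$ in $\fg$ and $\fh$. Write $A^X$ and $\eta^{X'}$ for the gauge transforms of $A$ and $\eta$ by $e^{iX}$
and $e^{iX'}$. The origin minimizes $\frac12\|A^X\|^2-\frac12\|\eta^{X'}\|^2$ under the constraint $(A^X)_\fh=\eta^{X'}$.
The linearized constraint map is
\begin{equation}
 (X,X')\ \mapsto\ \big(i[X,A]-\pa X\big)_\fh-\big(i[X',\eta]-\pa X'\big).
\label{lin}
\end{equation}
No root of $H$ is an integer on $\eta$, so the $X'$ terms fill the orthogonal complement of the constants $\ft_H$ in $L^2(S^1,\fh)$.
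By (\ref{free}), no nonzero element of $\ft_H$ is orthogonal to all the $X$ terms. Hence (\ref{lin}) is onto.

There is therefore a Lagrange multiplier $\tau\in L^2(S^1,\fh)$. With the form on loops defined by averaging, the function
\begin{equation}
 \mathcal L=\tfrac12\|A^X\|^2-\tfrac12\|\eta^{X'}\|^2+(\tau,A^X-\eta^{X'})
\label{Lag}
\end{equation}
is stationary at the origin, and its second variation is nonnegative on the kernel of (\ref{lin}).
Varying $X'$ gives $\pa\tau=i[\tau,\eta]$, so $\tau$ is a constant in $\ft_H$. Varying $X$ then gives $\pa A=i[\tau,A]$. Thus
\begin{equation}
 A(\sigma)=\Ad(e^{i\sigma\tau})S-\tau,\qquad S_\fh=\eta+\tau,\qquad S\in\Ad(G^z)(w\xi+\tau),
\label{S}
\end{equation}
for some $w\in\hat W$. Here $z=e^{2\pi i\tau}$, and a superscript $z$ denotes its centralizer. For the last condition, note that periodicity
gives $S\in\fg^z$, and that $\Hol A=e^{2\pi iS}z^{-1}$.

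We say that a pair $(\tau,w)\in\ft_H\times\hat W$ is \emph{realized} at a point $(\xi,\eta)\in P$ if an $S$ as in (\ref{S}) exists.
This is a closed condition on $(\xi,\eta)$. It provides a competitor in (\ref{E}), for which $\frac12\|A_\fp\|^2$ equals
\begin{equation}
 Q_{\tau,w}(\xi,\eta)=\tfrac12|w\xi+\tau|^2-\tfrac12|\eta+\tau|^2=\tfrac12|\xi|^2-\tfrac12|\eta|^2+\varphi_{\tau,w}(\xi,\eta).
\label{Q}
\end{equation}
The function
\begin{equation}
 \varphi_{\tau,w}(\xi,\eta)=\tfrac12\big(|w\xi|^2-|\xi|^2\big)+(w\xi-\eta,\tau)
\end{equation}
is affine-linear.

To exploit the second variation we pass to the affine algebra
$\hg=\fg_{\mathbb C}[e^{\pm i\sigma}]\oplus\mathbb C\cc\oplus\mathbb CN$ and its subalgebra $\hh$, which also contains $\cc$ and $N$.
The central element $\cc$ acts as $k$, and $N$ is the grade. Writing $X_n=Xe^{in\sigma}$, we have
\begin{equation}
 [X_m,Y_n]=[X,Y]_{m+n}+m\delta_{m+n,0}(X,Y)\,\cc,\qquad [N,X_n]=-nX_n,\qquad (N,\cc)=-1 .
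\end{equation}
Let $\fb\subset\hg$ and $\fr\subset\hh$ be the standard Borel subalgebras, and let $\dagger$ be the Hermitian adjoint.
Inner products of states are linear in the second argument.

From now on, subscripts such as $j$, $<0$ or $\ge s$ on algebras and modules refer to the eigenvalue, or degree, of
\begin{equation}
 D=N+\tau .
\end{equation}
On an integrable highest weight module, $D$ is bounded below. The algebra $\hg_0$ is $\fg^z_{\mathbb C}\oplus\mathbb C\cc\oplus\mathbb CD$,
where $X\in\fg^z_{\mathbb C}$ with $[\tau,X]=nX$ is embedded as
\begin{equation}
 X\ \mapsto\ X_n+(X,\tau)\,\cc .
\label{emb}
\end{equation}
Let $G_0$ be the compact group generated by the $SU(2)$ subgroups of the roots of $\hg_0$. For $\kappa\in G_0$, put
\begin{equation}
 \fq=\Ad(\kappa w)\,\fb,\qquad \fa=(\fr^\dagger)_{<0}.
\end{equation}
The algebra $\fa$ is nilpotent and is spanned by finitely many real root vectors of $\hh$.
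We call $(\tau,w)$ \emph{transversal} if, for some $\kappa$,
\begin{equation}
 \hg_{<0}=\fq_{<0}\oplus\fa .
\label{trans}
\end{equation}

Let us show that the pair coming from our minimizer is transversal. Put $\nu=\frac12(\|A\|^2-|\xi|^2)$ and
\begin{equation}
 \cA=A-N-\nu\cc,\qquad \cB=\eta-N-\nu\cc .
\end{equation}
The adjoint action of the loop group is a gauge transformation on $A$, and it preserves $(\cA,\cA)=\|A\|^2-2\nu$ \cite{PS}.
By (\ref{S}), therefore, $\cA=\Ad(\kappa w)(\xi-N)$ for some $\kappa\in G_0$.

Choose $k$ such that $k\xi$ and $k\eta$ are weights.
Let $v=\kappa w\,v_{k\xi}$, where $v_{k\xi}$ is the unit highest weight vector of $L(k\xi)$. Let $v'$ be the unit highest weight vector of $L_H(k\eta)$,
to which we assign the real grade $k\nu$. The stabilizers of the lines through $v$ and $v'$ are exactly $\fq$ and $\fr$.
The expectation values in these states are $k(\cA,\cdot)$ and $k(\cB,\cdot)$. Since $\cA-\cB=A_\fp$,
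\begin{equation}
 \ip v{Yv}=\ip{v'}{Yv'}\qquad\text{for all }Y\in\hh .
\label{mom}
\end{equation}
In particular $v$ and $v'$ have the same degree $s$.

Up to a constant, (\ref{Lag}) equals $(\Ad(e^{iX})\cA-\Ad(e^{iX'})\cB,\,D)$. For trigonometric polynomials $X,X'$, its quadratic part is
$-\frac12(\cA,[X,[X,D]])+\frac12(\cB,[X',[X',D]])$. So the condition on the second variation reads
\begin{equation}
 \ip{Xv}{(D-s)Xv}-\ip{X'v'}{(D-s)X'v'}\ \ge\ 0
\label{hess}
\end{equation}
whenever
\begin{equation}
 \ip v{[Y,X]v}=\ip{v'}{[Y,X']v'}\qquad\text{for all }Y\in\hh .
\label{con}
\end{equation}

Fix $j>0$. If $Y\in\fq_{-j}\cap\fa_{-j}$, then $Yv=0$ and $Y^\dagger v'=0$. Applying (\ref{mom}) to $[Y,Y^\dagger]$ gives
$\|Y^\dagger v\|^2=-\|Yv'\|^2$. Hence $Y$ lies in the Cartan subalgebra $\fr\cap\fr^\dagger$, and so $Y=0$.

Suppose next that $\fq_{-j}+\fa_{-j}\ne\hg_{-j}$. Then there is $Z\in\hg_{-j}$ with $Zv\neq0$ and $Zv\perp\fa_{-j}v$.
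The functional $Y\mapsto\ip{Zv}{Yv}$ on $\hh_{-j}$ vanishes whenever $Y^\dagger v'=0$. So there is $Z'\in\hh_j$ with
\begin{equation}
 \ip{Zv}{Yv}=-\ip{Y^\dagger v'}{Z'v'}\qquad\text{for all }Y\in\hh_{-j}.
\label{ZZ}
\end{equation}
Changing $Z$ and $Z'$ by elements of $\fq_{-j}$ and $\fr_j$, we may assume $Z^\dagger v=0$ and $Z'^\dagger v'=0$.
Take $X=Z+Z^\dagger$ and $X'=Z'+Z'^\dagger$. For $Y$ of degree $-j$, condition (\ref{con}) is (\ref{ZZ}). For degree $j$ it follows by
complex conjugation, and in other degrees both sides vanish. Yet the left side of (\ref{hess}) is $-j\|Zv\|^2-j\|Z'v'\|^2<0$.
This contradiction proves (\ref{trans}).

Let $\cF$ be the set of all pairs $(\tau,w)$ obtained from minimizers at generic points. We claim that it is finite, with every $\tau$ rational.
By (\ref{free}), the $\ft_H$-weights occurring in $A$ span the dual of $\ft_H$. By periodicity they take integer values on $\tau$.
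So $\tau$ lies in a finite union of rational lattices.

To bound $\tau$, compare dimensions in (\ref{trans}). The dimension of $\hg_{<0}/\fq_{<0}$ is the sum, over $\alpha\in R_+(G)$, of the number of integers
strictly between $\alpha(\tau)$ and $-\alpha(w\xi)$. It differs by at most $|R_+(G)|$ from
$\sum_{\alpha>0}|\alpha(w\xi+\tau)|=\frac12\tr_\fg|\ad S|$. In the same way, $\dim\fa$ is within $|R_+(H)|$ of $\frac12\tr_\fh|\ad S_\fh|$.
Now $|S-S_\fh|=\|A_\fp\|$ is at most the diameter of $(G,d)$. The triangle inequality for the trace norm thus shows that
\begin{equation}
 \tr_\fp|\ad S_\fh|=\tr_\fg|\ad S_\fh|-\tr_\fh|\ad S_\fh|
\end{equation}
is bounded. The kernel of the action of $\fh$ on $\fp$ is an ideal of $\fg$, hence zero. It follows that $S_\fh=\eta+\tau$ is bounded, and then so are $\tau$, $S$ and $w\xi$.
This leaves finitely many pairs.

In summary, $\cF$ is a finite set of transversal pairs. By density of the generic points and continuity of $E$,
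\begin{equation}
 \text{at every point of $P$, some $(\tau,w)\in\cF$ is realized and has $Q_{\tau,w}=E$.}
\label{cover}
\end{equation}

\section{Branching rules from the shortest strings}

We now allow arbitrary labels $(\La,\la)=(k\xi,k\eta)$ at any level, and establish two statements. For every transversal pair,
\begin{equation}
 m(k,\La,\la,n)=0\qquad\text{if}\quad n<k\varphi_{\tau,w}(\xi,\eta).
\label{van}
\end{equation}
For every pair in $\cF$,
\begin{equation}
 m\big(k,\La,\la,k\varphi_{\tau,w}(\xi,\eta)\big)=\Big[V_{\fg^z}\big(k(w\xi+\tau)\big):V_{\fh^z}\big(k(\eta+\tau)\big)\Big].
\label{red}
\end{equation}
Here $V(\mu)$ is the finite-dimensional irreducible module with extremal weight $\mu$, and the bracket is the branching multiplicity.
We set $m=0$ unless $n$ is a nonnegative integer.

Keep the $\kappa$ of (\ref{trans}), taken from the minimizer when the pair is in $\cF$. Put $M=L(\La)$ and $v=\kappa w\,v_\La$, and let $s$ be the degree of $v$.
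By (\ref{emb}), $V=U(\hg_0)v$ is the $\fg^z$-module in (\ref{red}).
Let $y\in M$ be an $\hh$-highest weight vector of weight $\la$ and grade $n$. Its degree is
\begin{equation}
 n+(\la,\tau)=s+n-k\varphi_{\tau,w}(\xi,\eta).
\end{equation}
By (\ref{trans}) and the Poincar\'e--Birkhoff--Witt theorem, $M=U(\fa)U(\hg_{>0})V$. Also $y\perp\fa M$, because $\fa^\dagger y=0$.
So $y$ is determined by its inner products with $U(\hg_{>0})V$, a subspace of $M_{\ge s}$ whose part of degree $s$ is $V$.
This proves (\ref{van}). For $n=k\varphi_{\tau,w}$, it shows that $y$ is determined by its orthogonal projection $y_0$ on $V$, which is an $\fr_0$-highest weight vector.
To prove (\ref{red}), we must show that every $\fr_0$-highest weight vector $y_0\in V$ of weight $\la$ arises in this way.

Let $\chi$ be the character of $\fr^\dagger$ given by $(k,\la,n)$. Let $\tilde M\to M$ be the Verma module for the Borel subalgebra $\fq$, with
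generator $\tilde v\mapsto v$, and put $W=U(\hg_{\ge0})\tilde v$. Composing with the projection to $M$, we regard $\ip{y_0}{\cdot}$ as a functional on $W$.
It transforms by $\chi$ under $(\fr^\dagger)_{\ge0}$, since elements of positive degree map $W$ into degrees above $s$.
By (\ref{trans}), $\tilde M=U(\fa)\otimes W$ is the $\fr^\dagger$-module induced from $W$. The functional thus extends to a functional $\ell$ on $\tilde M$ with
\begin{equation}
 \ell(Yx)=\chi(Y)\,\ell(x),\qquad Y\in\fr^\dagger .
\end{equation}
If $\ell$ descends to $M$, it is supported on the finite-dimensional subspace of grade $n$. It then equals $\ip y\cdot$ for the required vector $y$.

Let $f_i$ be the lowering Chevalley generators for $\fq$, and $a_i$ the affine Dynkin labels of $\La$.
The kernel of $\tilde M\to M$ is spanned by the vectors
\begin{equation}
 f_{i_1}\cdots f_{i_{r-1}}\,f_{i_r}^{\,a_{i_r}+1}\,\tilde v
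\label{null}
\end{equation}
\cite[Corollary 10.4]{Kac}. Fix such a word, and consider the formal power series
\begin{equation}
 F(t)=\ell\big(\gamma(t)\tilde v\big),\qquad \gamma(t)=e^{t_1f_{i_1}}\cdots e^{t_rf_{i_r}} .
\end{equation}
We shall show that $F$ is a polynomial, and that
\begin{equation}
 |F(t)|\le\|y_0\|\,\|\gamma(t)v\|,\qquad t\in\mathbb C^r .
\label{bound}
\end{equation}
This suffices. Indeed, $\gamma(t)v$ is a polynomial of degree at most $a_{i_r}$ in $t_r$. The same is then true of $F$, so $\ell$ vanishes on (\ref{null}).

Since $\hg=\fa\oplus\hg_{\ge0}\oplus\fq_{<0}$, we can factorize $\gamma(t)=b(t)\,\gamma_+(t)\,\gamma_-(t)$ order by order in $t$.
The logarithms of the factors are formal series in the three summands, without constant terms, and they do not depend on the labels.
As $\gamma_-$ fixes $\tilde v$ and $\ell$ is $\fa$-invariant,
\begin{equation}
 b(t)^{-1}\gamma(t)v\in M_{\ge s}[[t]],\qquad F(t)=\ip{y_0}{b(t)^{-1}\gamma(t)v}.
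\label{F}
\end{equation}

We need the Iwasawa decomposition of the finite-dimensional unipotent group $\exp\fa$. The algebra $\hh_{>0}\oplus(\fr^\dagger)_0$ is a Borel subalgebra,
conjugate to $\fr^\dagger$ under the affine Weyl group of $H$. Let $B'$ be the corresponding subgroup of the Kac--Moody group of the semisimple part of $\fh$.
Being a finite product of real root subgroups, $\exp\fa$ lies in a finite product of minimal parabolic subgroups containing $B'$. Each of these is of the form
$SU(2)\,B'$ \cite{KP,Kum}. Hence every $b\in\exp\fa$ can be written as
\begin{equation}
 b=\rho\,p,\qquad p\in B',
\label{iwa}
\end{equation}
where $\rho$ belongs to a fixed finite product of $SU(2)$ subgroups. The element $\rho$ acts unitarily. The operators $p^{\pm1}$ never lower the degree, and their adjoints never raise it.

\medskip
The first step is to prove that \emph{$b(t)$ is a rational function of $t$}. Since $b(t)$ is independent of the labels, we may for this step use the
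generic labels and the vectors $v,v'$ of Section 3, which obey (\ref{mom}). Consider the algebraic set
\begin{equation}
 \mathcal I=\big\{(t,b)\in\mathbb C^r\times\exp\fa\ \big|\ b^{-1}\gamma(t)v\in M_{\ge s}\big\}.
\end{equation}
We show that $b_l\to1$ for every sequence $(t^{(l)},b_l)\in\mathcal I$ with $t^{(l)}\to0$.

Write $b_l=\rho_lp_l$. By compactness it is enough to treat subsequences with $\rho_l\to\rho$.
The vector $\rho_l^{-1}\gamma(t^{(l)})v$ has only degrees $\ge s$. Since $b_l^\dagger v'=v'$, the vector $\rho_l^{-1}v'=(p_l^\dagger)^{-1}v'$ has only degrees $\le s$.
In the limit, $D'=\Ad(\rho)D\in\hh$ satisfies
\begin{equation}
 \ip v{D'v}\ \ge\ s\ \ge\ \ip{v'}{D'v'} .
\end{equation}
By (\ref{mom}) both are equalities, so $\rho^{-1}v$ and $\rho^{-1}v'$ have degree exactly $s$. Thus $D'-D$ annihilates $v$ and $v'$.
It is Hermitian and has no component along $N$. Because it annihilates $v'$, it equals $Y+x\cc$ with $Y\in\ft_H$ and $x\in\mathbb R$.
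Because it annihilates $v$, it commutes with $\cA$. Now (\ref{free}) gives $Y=0$, and then $x=0$. So $\rho$ commutes with $D$.

Write $\Ad(b_l)D=D+Y_l$, with $Y_l\in\fa$, and let $\pi_-$ be the projection on negative degrees.
As $\Ad(\rho_l)^{-1}(D+Y_l)=\Ad(p_l)D$ lies in $\hh_{\ge0}$, we have
\begin{equation}
 \pi_-\Ad(\rho_l)^{-1}Y_l=-\pi_-\Ad(\rho_l)^{-1}D\ \longrightarrow\ 0 .
\end{equation}
On $\fa$, the maps $\pi_-\Ad(\rho_l)^{-1}$ converge to the injective map $\Ad(\rho)^{-1}$. Hence $Y_l\to0$.
The map $b\mapsto\Ad(b)D-D$ from $\exp\fa$ to $\fa$ has a polynomial inverse, found degree by degree, because $\ad D$ is invertible on $\fa$.
Therefore $b_l\to1$.

Consider next the map sending $b$ to the part of $b^{-1}\gamma(t)v$ of degree less than $s$. At $t=0$, $b=1$, its differential is $Y\mapsto-Yv$, which is injective on $\fa$ by
(\ref{trans}). So it is injective on a fixed neighborhood of $b=1$ for all small $t$. Together with the preceding limit, this shows that $\mathcal I$ has at most one point above each small $t$.

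By (\ref{F}), the Zariski closure of the formal graph of $b(t)$ is contained in $\mathcal I$. It is irreducible and dominates $\mathbb C^r$.
Its fibers over a Euclidean open set have at most one point, so its projection to $\mathbb C^r$ is birational. This proves that $b(t)$ is rational.

\medskip
We return to arbitrary labels, with $n=k\varphi_{\tau,w}$. By (\ref{F}), $F$ is rational, and both relations in (\ref{F}) hold at every $t$ where $b(t)$ is defined.
At such a point write $b(t)=\rho p$, so that $\rho^{-1}\gamma(t)v\in M_{\ge s}$. Let $v'$ be the unit highest weight vector of $L_H(\la)$, placed at grade $n$.
On vectors of degree $\ge s$, the functionals $\ip{y_0}\cdot$ and $\ip{v'}\cdot$ transform under $B'$ by the same character, which we also call $\chi$. Using $b^\dagger v'=v'$, we obtain
\begin{equation}
 F(t)=\chi(p)^{-1}\ip{y_0}{\rho^{-1}\gamma(t)v},\qquad
 \chi(p)^{-1}=\ip{v'}{p^{-1}v'}=\ip{v'}{bp^{-1}v'}=\ip{v'}{\rho v'} .
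\end{equation}
Unitarity of $\rho$ now gives (\ref{bound}) on a dense open set. A locally bounded rational function on $\mathbb C^r$ is a polynomial, and (\ref{bound}) holds everywhere by continuity.
This completes the proof of (\ref{red}).

\medskip
We can now identify the branching cone. We use a theorem of Heckman and Mumford \cite{Hec,Ness}. Let $\mu$ and $\mu'$ be weights of a compact connected group and of a closed connected subgroup.
If $\mu'$ lies in the projection of the coadjoint orbit of $\mu$, then $V(r\mu')$ occurs in $V(r\mu)$ for some $r\ge1$.

Put
\begin{equation}
 \Phi(\xi,\eta)=E(\xi,\eta)-\tfrac12|\xi|^2+\tfrac12|\eta|^2 .
\end{equation}
At a rational point of $P$, take the pair supplied by (\ref{cover}). After clearing denominators, (\ref{S}) is the hypothesis of the theorem just quoted.
So (\ref{red}) gives
\begin{equation}
 m\big(k,k\xi,k\eta,k\Phi(\xi,\eta)\big)>0\qquad\text{for some }k\ge1 .
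\label{att}
\end{equation}
Comparison with (\ref{van}) shows that $\Phi\ge\varphi_{\tau,w}$ for every transversal pair, first at rational points and then on all of $P$ by continuity.
With (\ref{cover}), we arrive at the distance formula
\begin{equation}
 d\big(e,\cD(\xi,\eta)\big)^2=\max_{(\tau,w)\in\cF}\Big(|w\xi+\tau|^2-|\eta+\tau|^2\Big),\qquad \Phi=\max_{\cF}\varphi_{\tau,w}.
\label{max}
\end{equation}
The maximum may equally be taken over all transversal pairs, which are defined by linear algebra alone. Any transversal pair that is realized at $(\xi,\eta)$ attains it.

\section{Ground-state energy for open strings}

For a simple factor with level $k'$ and dual Coxeter number $h^\vee$, the Sugawara formula can be rewritten as
\begin{equation}
 \Delta_\La-\frac{|\La|^2}{2k}=\frac{k'}{2(k'+h^\vee)}\sum_{\alpha>0}\alpha(\xi)\big(1-\alpha(\xi)\big).
\end{equation}
This uses the fact that $\sum_{\alpha>0}\alpha(\xi)^2$ is $h^\vee$ times the basic form. For an abelian factor the left side vanishes. Since $0\le\alpha(\xi)\le1$, it follows that
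\begin{equation}
 -\tfrac18|R_+(H)|\ \le\ \Delta_\La-\Delta_\la-\frac{|\La|^2-|\la|^2}{2k}\ \le\ \tfrac18|R_+(G)| .
\label{sug}
\end{equation}

We also need the known relation between fusion rules and products of conjugacy classes \cite{MW,TW,BK} (see \cite{BaS} for labels on the affine wall).
The triples $(\xi_1,\xi,\xi_2)$ of alcove points with $C^G_\xi\subset(C^G_{\xi_1})^{-1}C^G_{\xi_2}$ form a rational convex polytope $\Pi_G$.
A rational triple belongs to $\Pi_G$ if and only if $\cN_{k\xi_1,k\xi}^{k\xi_2}\ne0$ at some level $k$.
Applying this to the semisimple part of $H$, and adding charge conservation, gives the corresponding polytope $\Pi_H$.

The lower bound in (\ref{main}) follows at once. A state of $\cH_{12}$ with labels $(\La,\la,n)$ has $n\ge k\Phi(\xi,\eta)$, by (\ref{van}) and (\ref{max}).
By (\ref{sug}), its energy is at least $kE(\xi,\eta)-|R_+(H)|/8$. Its fusion coefficients are nonzero, so $(\xi,\eta)$ is allowed in (\ref{d12}).

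For the upper bound, let $\Gamma$ be the set of tuples
\begin{equation}
 (k,\La_1,\la_1,\La_2,\la_2;\ \La,\la,n),\qquad n\in\mathbb Z,
\label{tup}
\end{equation}
for which both fusion coefficients in (\ref{H12}) are nonzero and $m(k,\La,\la,n')>0$ for some $n'\le n$. We adjoin the tuples $(0,\dots,0,n)$ with $n\ge0$.

This set is closed under addition. Let $y\in L(\La)$ and $y'\in L(\La')$ be nonzero $\hh$-highest weight vectors.
For a suitable product $\gamma(t)$ of exponentials of lowering generators, both $\ip y{\gamma(t)v_\La}$ and $\ip{y'}{\gamma(t)v_{\La'}}$ are nonzero polynomials.
Their product is nonzero, so $y\otimes y'$ has a nonzero projection on the submodule $L(\La+\La')$ generated by $v_\La\otimes v_{\La'}$. That projection is again a highest weight vector for $\hh$.
The same argument applies to fusion, with conformal blocks regarded as invariant functionals on a tensor product of three modules.

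Let $\mathcal K$ be the closed cone whose slice at $k=1$ is defined by $\Pi_G$, $\Pi_H$ and $n\ge\Phi(\xi,\eta)$. By (\ref{max}), it is a rational polyhedral cone.
We have just seen that $\Gamma\subset\mathcal K$. Conversely, every rational ray of $\mathcal K$ meets $\Gamma\setminus\{0\}$, by (\ref{att}), the fusion criterion and additivity.
So some finitely generated subsemigroup $\Gamma_0\subset\Gamma$ spans $\mathcal K$. The lattice points of $\mathcal K$ form a finite union of translates of $\Gamma_0$, and hence span a finitely generated module over the
Noetherian ring $\mathbb C[\Gamma_0]$. Since $\mathbb C[\Gamma]$ is a submodule, $\Gamma$ is itself finitely generated. Let $g_1,\dots,g_q$ be generators.

Fix $k$ and two branes with $\cH_{12}\ne0$, and let $(\xi_*,\eta_*)$ attain the minimum in (\ref{d12}). Then
\begin{equation}
 x_*=\big(k,\La_1,\la_1,\La_2,\la_2;\ k\xi_*,k\eta_*,k\Phi(\xi_*,\eta_*)\big)=\sum_ix_ig_i
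\end{equation}
with real $x_i\ge0$. Since $\cH_{12}\ne0$, there is also an element $\sum_in_ig_i$, with integers $n_i\ge0$, that has the same first five entries.

We apply the rounding argument of \cite{CGST}. Consider the subspace of $e\in\mathbb R^q$ for which the first five entries of $\sum_ie_ig_i$ vanish.
Its intersection with each closed orthant is a rational polyhedral cone. Choose integer generators of these finitely many cones once and for all.
Then $(n_i-x_i)_i=\sum_l\theta_le^{(l)}$, where $\theta_l\ge0$ and the generators $e^{(l)}$ lie in one orthant. Put
\begin{equation}
 n_i'=n_i-\sum_l\lfloor\theta_l\rfloor e^{(l)}_i=x_i+\sum_l\big(\theta_l-\lfloor\theta_l\rfloor\big)e^{(l)}_i .
\end{equation}
Each $n_i'$ is an integer between $x_i$ and $n_i$, so it is nonnegative. Therefore $\sum_in_i'g_i$ is an element (\ref{tup}) of $\Gamma$ with the given level and branes.
Its distance from $x_*$ is bounded in terms of the fixed generators alone. Using (\ref{sug}) and the boundedness of $P$, we conclude that
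\begin{equation}
 \Delta_{\min}\ \le\ n+\frac{|\La|^2-|\la|^2}{2k}+\tfrac18|R_+(G)|\ \le\ kE(\xi_*,\eta_*)+C\ =\ \frac k2\,d(\cD_1,\cD_2)^2+C .
\label{up}
\end{equation}

Finally, fix rational $(\xi_a,\eta_a)$. By (\ref{max}), the domain in (\ref{d12}) splits into finitely many rational polytopes, on each of which $E$ is a quadratic polynomial with rational coefficients.
A minimizer is a critical point on some face. The critical points on the affine span of that face form a rational affine subspace on which the polynomial is constant.
We can thus take $(\xi_*,\eta_*)$ rational. Then $x_*$ itself lies in $\Gamma$ for all sufficiently divisible $k$. For these levels $\cH_{12}\ne0$, and (\ref{up}) holds with $C=|R_+(G)|/8$.
The result stated in Section 2 is now proved.

\medskip
We end this section with two examples. In each pair used below, $-\tau$ lies in the closed alcove of $H$ (no condition if $H$ is abelian) and in the image under $w$ of the closed alcove of $G$.
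Then $\fa=0$ and $\hg_{<0}\subset\fq$, so the pair is transversal.

For $SU(2)/U(1)$, write $\xi=x\alpha^\vee/2$ and $\eta=y\alpha^\vee/2$, with $x=l/k$ and $y=m/k$ in $[0,1]$.
The pairs $(0,1)$ and $(-\alpha^\vee/2,1)$ are realized for $y\le x$ and $y\ge x$, respectively. Hence
\begin{equation}
 E=\tfrac14\max\big\{x^2-y^2,\ (1-x)^2-(1-y)^2\big\}.
\end{equation}
At $l=0$ this gives $kE=m(2k-m)/4k$, the value found in \cite{MMS}. The known parafermion weights exceed $kE$ by $l(k-l)/[2k(k+2)]$.
For $l=k/2$ this tends to $1/8$, so the error in (\ref{main}) is not $o(1)$.

For $SU(3)/SO(3)$, the space $\ft_H$ is spanned by $T={\rm diag}(1,0,-1)$. Let $\La$ have Dynkin labels $(a,b)$, and let $\la$ have spin $j$.
Then $x=(\xi,T)=(a+b)/k$ and $\eta=yT$, with $y=j/2k$. We need three pairs:
\begin{equation}
\begin{array}{c|c|c|c}
 \tau & w & \text{realized for} & \varphi_{\tau,w}\\ \hline
 0 & 1 & 0\le y\le x/2 & 0\\
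 -T/2 & 1 & x/2\le y\le1-x/2 & y-x/2\\
 -T & \xi\mapsto\xi+T & 1-x/2\le y\le1 & 2y-1
\end{array}
\end{equation}
In the first and third rows $G^z=G$. The orbit of $\xi$ is connected, meets $\fp$, and contains a point projecting to $xT/2$, which gives the stated ranges.
In the second row $\fg^z=su(2)\oplus u(1)$, and one projects a sphere onto its axis. The three ranges cover $P$. Thus, for every nonzero branching space, the lowest grade is
\begin{equation}
 n_{\min}=\max\Big\{0,\ \frac{j-a-b}2,\ j-k\Big\}+O(1),
\end{equation}
where the remainder is nonnegative and bounded uniformly in $k,a,b,j$.

\section{Conclusion}

We have shown that the products of conjugacy classes selected by the gluing conditions have a metric meaning in the quantum theory.
Their distance fixes the energy of the lightest open string up to a bounded error, at all levels and for all labels with a nonzero open string spectrum.
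In particular, such a family of strings has bounded ground-state energy exactly when the distance is $O(k^{-1/2})$.

Taking one brane to be the identity, we obtain the lowest conformal weight of every nonzero branching space up to a constant.
Its leading term is given by the finite formula (\ref{max}). When the lower bound on the grade is attained, the weight is exact and the degeneracy is the finite-dimensional multiplicity (\ref{red}).

The constant in the lower bound is explicit, whereas the uniform constant $C$ comes from finite generation and has not been computed.
We have not treated gluing conditions twisted by outer automorphisms, or the individual constituents of branes that split.

\end{document}
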